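\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\no}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{The Howe--Moore theorem for connected Lie groups:\\ a criterion and sharp $L^p$-exponents}
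\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the primitive ideals of the C*-algebra of a connected Lie group all of whose irreducible representations are strongly $L^p$ modulo the projective kernel. Every primitive ideal of an exponential Lie group has this property, but it can fail for a solvable group of type I. For nilpotent and for completely solvable groups we find the best exponent $p$ in every dimension.
\end{abstract}

\section{Introduction}

The behaviour at infinity of a unitary representation $(\pi,\HH)$ of a locally compact group $G$ is described by its matrix coefficients
\[
c_{u,v}(g):=\ip{\pi(g)u,v},\qquad u,v\in\HH,\ g\in G.
\]
No decay is possible along the \emph{projective kernel} $P_\pi:=\{g\in G;\ \pi(g)\in\C 1\}$, and $|c_{u,v}|$ is a function on $G/P_\pi$. One says that $\pi$ \emph{vanishes at infinity modulo} $P_\pi$ if all these functions belong to $C_0(G/P_\pi)$. It is \emph{strongly $L^p$ modulo} $P_\pi$ if $|c_{u,v}|\in L^p(G/P_\pi)$ for all $u,v$ in a dense subspace of $\HH$; left and right Haar measure give the same notion. For $p<\infty$ the second property implies the first, by uniform continuity. It also places a tensor power of $\pi$ inside a multiple of a representation induced from $P_\pi$, and it is used in this form in ergodic theory (see for instance \cite{Be-Gu}). One wants to know which irreducible representations of connected Lie groups have these properties, and how large $p$ has to be.

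Howe and Moore \cite{Ho-Mo} established both properties for the irreducible representations of connected real algebraic groups, and the first one for exponential solvable groups. For simple groups, uniform exponents are due to Cowling \cite{Cow} and uniform pointwise bounds to Oh \cite{Oh}. Corwin and Moore \cite{Co-Mo} showed that for a nilpotent group $p$ can be chosen independently of $\pi$. For general connected Lie groups the results known to us are qualitative: if $\pi$ is faithful and irreducible, then $c_{u,v}(g)\to0$ when $\Ad g$ leaves the compact subsets of $GL(\g)$ (see \cite[Theorem 9]{Ad}, and \cite{Wa} for earlier work). This gives no rate of decay, and hence no integrability.

We treat here all connected Lie groups. Let $G_\pi:=G/\ker\pi$ and $n:=\dim G_\pi$. We prove that, for a dense space of vectors, the coefficients of $\pi$ always decay like a power of the norm of the adjoint representation of $G_\pi$. If $\Ad(G_\pi)$ is closed, it follows that $\pi$ is strongly $L^p$ modulo $P_\pi$, and in the absence of simple ideals of real rank one any $p>48n^2$ will do. This covers all exponential groups. If $\Ad(G_\pi)$ is not closed, some irreducible representation with the same kernel in $C^*(G)$ fails even to vanish at infinity modulo $P_\pi$. The second case already occurs for a simply connected solvable group of type I.

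The order $n^2$ is optimal, although we make no such claim for the constant $48$. For two classes of groups we obtain the exact answer. If $d:=\dim G/P_\pi\geq3$, the exponents which are valid for all nilpotent groups, respectively for all completely solvable groups, are precisely
\[
p>\frac{d^2-d+2}{2},\qquad\text{respectively}\qquad p>\max\Big\{\frac{d^2-d+2}{2},\ (d-1)(d-2)\Big\}.
\]
The first number is the convergence exponent in Tarry's problem of degree $d-1$ \cite{Ar-Ch-Ka}.

In Section \ref{ideals} we choose two ideals of the Lie algebra and a space of test vectors. Section \ref{decay} contains the decay estimate. It makes the Mautner argument quantitative by means of the spectral projections of an abelian normal subgroup, a device familiar from $SL_2(\R)\ltimes\R^2$ (see \cite[Chapter V]{Ho-Ta}). Section \ref{adjoint} deals with closed and non-closed adjoint groups and gives the example of type I. In Section \ref{triang} we derive the sharp exponents from Drury's restriction theorem for curves. The main theorems are stated in Section \ref{main}.

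\section{Two ideals and a space of test vectors}\label{ideals}

Throughout, $\pi$ is an irreducible unitary representation of a connected Lie group $G$ with Lie algebra $\g$.

\begin{definition}
We call $(G,\pi)$ \emph{reduced} if $G$ is simply connected and $\ker\pi$ is discrete. We then fix a Euclidean norm on $\g$ and put
\[
\ip g:=\max\{\no{\Ad g},\no{\Ad g^{-1}}\},\qquad g\in G.
\]
\end{definition}

Replacing $G$ by the universal cover of $G_\pi$ changes neither $G/P_\pi$ nor the functions $|c_{u,v}|$. We therefore assume until Section \ref{main} that $(G,\pi)$ is reduced, with $n=\dim G$. Then $P_\pi$ is the centre of $G$. Indeed, it contains the centre by Schur's lemma, and for $x\in P_\pi$ the commutators $xgx^{-1}g^{-1}$ form a connected subset of $\ker\pi$. Hence $G/P_\pi$ is the Lie group $\Ad(G)$.

For $X\in\g$ we also write $X$ for the skew-adjoint operator $d\pi(X)$. The notation $A\lesssim B$ means that $A\leq CB$, where $C$ may depend on $\pi$ and on the vectors, exponents and compact sets that have been fixed. Simple Lie algebras are understood to be non-abelian.

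\subsection{The ideals $\z$ and $\cc$}

\begin{definition}
Let $\z$ be a maximal abelian ideal of $\g$. Let $\cc$ be maximal among the ideals of $\g$ which satisfy
\[
\z\subset\cc,\qquad[\cc,\z]=0,\qquad[\cc,\cc]\subset\z .
\]
\end{definition}

The ideal $\cc$ is an analogue of Thompson's critical subgroup of a finite $p$-group (see \cite[Chapter 5]{Go}).

\begin{proposition}\label{critical}
If $\g$ has no simple ideal, then the centralizer of $\cc$ in $\g$ is $\z$.
\end{proposition}

\begin{proof}
The centralizer $\mathfrak d$ is an ideal containing $\z$. Since $\mathfrak d\cap\cc$ is an abelian ideal, it equals $\z$. Suppose that $\mathfrak d\neq\z$, and let $\bb/\z$ be a minimal ideal of $\g/\z$ contained in $\mathfrak d/\z$. It is abelian or simple. In the first case $\cc+\bb$ contradicts the maximality of $\cc$. In the second case $\bb$ is a central extension of a simple algebra, so $[\bb,\bb]$ is a simple ideal of $\g$.
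\end{proof}

\subsection{The space $\D$}

Let $E$ be the projection-valued measure on $\z^*$ such that $\pi(\exp Y)=\int e^{i\ip{\xi,Y}}dE(\xi)$ for $Y\in\z$. With $G$ acting on $\z^*$ by the coadjoint action, we have $\pi(g)E(S)\pi(g)^{-1}=E(gS)$. For $v\in\HH$ put $\mu_v(S):=\no{E(S)v}^2$.

\begin{definition}
Let $\Omega$ be the open invariant set of all $\xi\in\z^*$ whose orbit spans $\z^*$. Let $\D$ be the linear span of the vectors $\pi(f)w$, where $f\in C_c^\infty(G)$ and $w\in E(K)\HH$ for some compact $K\subset\Omega$.
\end{definition}

The space $\D$ consists of smooth vectors and is stable under $\g$. For $v=\pi(f)w$ as above, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{dom}
\mu_v(S)\leq\no f_1\int_G|f(h)|\,\mu_w(h^{-1}S)\,dh\lesssim\sup_{\xi\in K}\big|\{h\in\operatorname{supp}f;\ h\xi\in S\}\big|,
\end{equation}
where $|\cdot|$ denotes Haar measure.

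\begin{proposition}
We have $E(\Omega)=1$. Consequently $\D$ is dense in $\HH$.
\end{proposition}

\begin{proof}
Since $\pi$ is irreducible, $E$ takes only the values $0$ and $1$ on invariant Borel sets. The annihilator of $G\xi$ in $\z$ is an invariant Borel function of $\xi$, so it equals a fixed subspace almost everywhere. For $Y$ in this subspace we have $d\pi(Y)=0$, hence $Y=0$.
\end{proof}

\begin{proposition}\label{sublevel}
Let $k\geq\max\{1,\dim\z-1\}$ be an integer, and let $U\subset G$ and $K\subset\Omega$ be compact. Then
\[
\big|\{h\in U;\ |\ip{h\xi,Y}|\leq\varepsilon\}\big|\lesssim(\varepsilon/|Y|)^{1/k}\qquad\text{for }\xi\in K,\ 0\ne Y\in\z,\ \varepsilon>0.
\]
\end{proposition}

\begin{proof}
We may assume that $|Y|=1$ and that $\varepsilon$ is small. For $\eta\in\Omega$ let $V_j$ be the span of the vectors $X_1\cdots X_i\eta$ with $X_1,\dots,X_i\in\g$ and $0\le i\leq j$. If $V_j=V_{j+1}$, then $V_j$ is invariant and so equals $\z^*$. Hence $V_k=\z^*$.

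Taking $\eta=h\xi$, we see that $F(h):=\ip{h\xi,Y}$ vanishes to order at most $k$ at every point. Thus, near any triple $(h,\xi,Y)$, there are a direction $e$ in a chart of $G$ and an integer $j\leq k$ such that $|\partial_e^jF|\geq c>0$. If $j=0$, the sublevel set is locally empty. If $j\geq1$, it meets each segment of direction $e$ in a set of length at most $C_j(\varepsilon/c)^{1/j}$, by the one-dimensional sublevel lemma (see \cite{Ca-Ch-Wr}). Fubini's theorem and compactness finish the proof.
\end{proof}

\section{The decay estimate}\label{decay}

\subsection{The case without simple ideals}

We suppose in this subsection that $\g$ has no simple ideal and that $n\geq2$. Put $\beta:=1/n$. We apply \eqref{dom} and Proposition \ref{sublevel} with $k=n$. Since $\beta<1$, we obtain for $v\in\D$ and $0\ne Y\in\z$
\begin{equation}\label{layer}
\int\min\{1,|\ip{\xi,Y}|^{-1}\}\,d\mu_v(\xi)=\int_0^1\mu_v\{|\ip{\xi,Y}|<1/s\}\,ds\lesssim|Y|^{-\beta}.
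\end{equation}

\begin{definition}
For $Y\in\g$ let $R(Y):=(1+Y)^{-1}$, an operator of norm at most $1$. We write $Y=Y_0+Y_1$ with $Y_0\in\z$ and $Y_1$ orthogonal to $\z$.
\end{definition}

\begin{proposition}\label{resolvent}
Let $v\in\D$. Then
\begin{enumerate}
\item $\no{R(Y)v}\lesssim|Y|^{-\beta/2}$ for $Y\in\z$;
\item $\no{R(Y)v}\lesssim|Y_1|^{-\beta/2}$ for $Y\in\cc$;
\item $\no{R(Y)v}\lesssim|Y|^{-\beta/4}$ for $Y\in\cc$.
\end{enumerate}
The constants are uniform for $v$ in a bounded subset of a finite-dimensional subspace of $\D$.
\end{proposition}

\begin{proof}
The uniformity is automatic by linearity, and (1) follows from \eqref{layer}.

(2) The centre of $\cc$ is $\z$. Hence some element $X$ of a fixed basis of $\cc$ gives a vector $Z:=[X,Y]\in\z$ with $|Z|\gtrsim|Y_1|$. We have $\Ad(\exp(-tX))Y=Y-tZ$. For $w\in\D$ let $\nu_w$ be its spectral measure on $\R\times\z^*$ with respect to $Y$ and $\z$, which commute. Then
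\begin{align*}
\int_0^1\no{R(Y)\pi(\exp tX)w}^2dt&=\int\!\!\int_0^1\frac{dt}{1+(y-t\ip{\xi,Z})^2}\,d\nu_w(y,\xi)\\
&\lesssim\int\min\{1,|\ip{\xi,Z}|^{-1}\}\,d\mu_w(\xi)\lesssim|Y_1|^{-\beta}.
\end{align*}
The function $\psi(t):=R(Y)\pi(\exp tX)v$ satisfies $\no{\psi(0)}\leq\int_0^1(\no{\psi}+\no{\psi'})\,dt$. It remains to apply the last estimate to $w=v$ and to $w=Xv$.

(3) We may assume that $s:=|Y|^{1/2}\geq2$. If $|Y_1|\geq s$, we use (2). Otherwise $|Y_0|\geq s^2/2$. For real $y_0,y_1$ we have
\[
\frac1{1+(y_0+y_1)^2}\leq\frac1{1+(y_0+y_1)^2/s^2}\leq2\,\frac{1+y_1^2/s^2}{1+y_0^2/s^2}.
\]
As $Y_0$ and $Y_1$ commute, the spectral theorem and (1) yield
\[
\no{R(Y)v}\leq\sqrt2\,\no{R(Y_0/s)(1+Y_1/s)v}\lesssim s^{-\beta/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{nosimple}
For $u,v\in\D$ we have $|c_{u,v}(g)|\lesssim\ip g^{-1/(12n)}$.
\end{proposition}

\begin{proof}
For $X\in\g$ and $Y=\Ad(g)X$ we have
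\begin{equation}\label{mautner}
(1-Y)\pi(g)u=\pi(g)(1-X)u,
\end{equation}
and so $c_{u,v}(g)=\ip{\pi(g)(1-X)u,R(Y)v}$. Take for $X$ a unit vector of $\cc$ with $|Y|=\no{\Ad g|_\cc}$. Proposition \ref{resolvent}(3) and the symmetry $|c_{u,v}(g)|=|c_{v,u}(g^{-1})|$ show that
\[
|c_{u,v}(g)|\lesssim L^{-\beta/4},\qquad L:=\max\{\no{\Ad g|_\cc},\no{\Ad g^{-1}|_\cc}\}.
\]
Put $\Lambda:=\ip g$. If $L\geq\Lambda^{1/3}$, we are done.

Suppose that $L<\Lambda^{1/3}$. We may assume that $\Lambda$ is large and, by symmetry, that $\Lambda=\no{\Ad g}$. Choose $X\in\g$ such that
\[
|X|=\Lambda^{-5/6},\qquad|Y|=\Lambda^{1/6},\qquad\text{where }Y:=\Ad(g)X .
\]
On $\cc$ we have $\ad Y=\Ad g\circ\ad X\circ\Ad g^{-1}$. By Proposition \ref{critical},
\[
|Y_1|\lesssim\no{\ad Y|_\cc}\lesssim L^2|X|\leq\Lambda^{-1/6}.
\]
Therefore $|Y_0|$ is comparable to $\Lambda^{1/6}$, and $W:=[Y_1,Y_0]\in\z$ is bounded.

The operator $R:=R(Y_0)=\int_0^\infty e^{-t}\pi(\exp(-tY_0))\,dt$ preserves the smooth vectors, because $\Ad(\exp tY_0)$ is polynomial in $t$. It commutes with $W$, so $Y_1Rv=RY_1v-R^2Wv$. Since $v=(1+Y)Rv-Y_1Rv$, relation \eqref{mautner} gives
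\[
c_{u,v}(g)=\ip{\pi(g)(1-X)u,Rv}-\ip{\pi(g)u,\,RY_1v-R^2Wv}.
\]
By Proposition \ref{resolvent}(1), every term is $\lesssim|Y_0|^{-\beta/2}\lesssim\Lambda^{-\beta/12}$.
\end{proof}

\subsection{The simple ideals}

The next result is well known for groups with finite centre. We indicate why the centre plays no role.

\begin{proposition}\label{simple}
Suppose that $\g$ is simple. There is $\delta>0$ such that $|c_{u,v}(g)|\lesssim\ip g^{-\delta}$ for all $u,v$ in a dense subspace. If the real rank of $\g$ is not one, we can take $\delta=1/6$.
\end{proposition}

\begin{proof}
For compact $G$ there is nothing to prove. Otherwise $\pi$ is infinite-dimensional, so $\pi\otimes\bar\pi$ is a representation of $\Ad(G)$ without invariant vectors, and $|c_{u,v}|^2$ is one of its coefficients. Let $K\subset G$ be the preimage of a maximal compact subgroup of $\Ad(G)$. The smooth $K$-finite vectors are dense, since the centre acts by scalars.

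In real rank at least two, the $K$-finite coefficients of any unitary representation of $\Ad(G)$ without invariant vectors are $O(\ip g^{-1/2+\varepsilon})$ for every $\varepsilon>0$. This is \cite[Theorem 1.1]{Oh} for the system consisting of the highest root, and it proves our claim in this case.

In real rank one, write $G=K\exp(\R_{\ge0}A)K$, where the roots take integer values on $A$. Let $V$ be a finite-dimensional $K$-invariant space of smooth vectors, and let $\Phi(t)$ be the compression of $\pi(\exp tA)$ to $V$. By \cite{Ho-Mo}, applied to $\pi\otimes\bar\pi$, we have $\Phi(t)\to0$ as $t\to\infty$. The Casimir operator acts by a scalar. Its radial part, which is computed in the enveloping algebra (see \cite[Chapter VIII]{Kn}), gives a linear system
\[
\Phi''+a(e^{-t})\Phi'+b(e^{-t})\Phi=0,\qquad t>0,
\]
with $a$ and $b$ holomorphic in the unit disc. This system has a regular singularity at $e^{-t}=0$. Hence $\Phi(t)$ is an exponential polynomial plus $O(e^{-t})$. An exponential polynomial which tends to $0$ does so exponentially.
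\end{proof}

\begin{theorem}\label{pointwise}
Let $(G,\pi)$ be reduced, with $n=\dim G\ge1$. There are $\delta>0$ and a dense subspace of $\HH$ such that
\[
|c_{u,v}(g)|\leq C_{u,v}\ip g^{-\delta},\qquad g\in G,
\]
for all $u,v$ in this subspace. If $\g$ has no simple ideal of real rank one, we can take $\delta=1/(12n)$.
\end{theorem}

\begin{proof}
Simple ideals are direct summands. Hence $G=S_1\times\dots\times S_l\times G'$, where the $S_i$ have simple Lie algebras and $\g'$ has no simple ideal. Connected semisimple groups are of type I, so $\pi$ is a tensor product of irreducible representations of the factors (see \cite[Chapter 7]{Fo}), each with discrete kernel. We multiply the estimates of Propositions \ref{nosimple} and \ref{simple}; a factor $G'$ of dimension at most one needs no estimate.
\end{proof}

\section{The adjoint group}\label{adjoint}

\subsection{The closed case}

\begin{proposition}\label{closed}
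If $\Ad(G)$ is closed in $GL(\g)$, then $\ip\cdot^{-a}$ is integrable on $G/P_\pi$ for every $a>4n$.
\end{proposition}

\begin{proof}
We first show that $\Ad(G)$ lies in an algebraic set of dimension at most $2n$. Let $\h$ be a Cartan subalgebra of $\g$, so that $G=[G,G]\exp\h$. The derived algebra of a linear Lie algebra is algebraic \cite[\S7]{Bo}. Hence $\Ad[G,G]$ lies in a complex algebraic group of dimension at most $n$.

For $X\in\h$, the semisimple part of $\Ad(\exp X)$ is scalar on each generalized root space and is the identity on $\h$. It thus lies in a fixed complex torus of dimension at most $n-\dim\h$. The unipotent part is a polynomial function of $X$, so it lies in a variety of dimension at most $\dim\h$. The product of these three sets has dimension at most $2n$.

In a fixed real algebraic set of dimension $D$, the part contained in a ball of radius $\Lambda$ can be covered by $O((\Lambda/\varepsilon)^D)$ balls of radius $\varepsilon\leq\Lambda$ \cite[Chapter 5]{Yo-Co}. So $B_\Lambda:=\{\Ad g;\ \ip g\leq\Lambda\}$ is covered by $O(\Lambda^{4n})$ balls of radius $1/(2\Lambda)$ with centres $x_i\in B_\Lambda$. Since $\no{x_i^{-1}}\leq\Lambda$, we get
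\[
B_\Lambda\subset\bigcup_ix_iU,\qquad U:=\{x\in\Ad(G);\ \no{x-1}\leq1/2\}.
\]
The set $U$ is compact in the Lie group $\Ad(G)$, because this group is closed. Hence $B_\Lambda$ has left Haar measure $O(\Lambda^{4n})$, and we sum over dyadic $\Lambda$.
\end{proof}

\subsection{The non-closed case}

Two representations are \emph{weakly equivalent} if they have the same kernel $J$ in $C^*(G)$. An element $g$ acts by the scalar $\zeta$ exactly when $(g-\zeta)C^*(G)\subset J$. So weakly equivalent representations have the same kernel and the same projective kernel in $G$.

\begin{proposition}\label{nonclosed}
If $\Ad(G)$ is not closed, there are an irreducible representation $\pi'$ weakly equivalent to $\pi$ and a sequence $(g_k)$ tending to infinity modulo $P_\pi$ such that $|\ip{\pi'(g_k)v,v}|\to\no v^2$ for all $v$.
\end{proposition}

\begin{proof}
By a theorem of Malcev and Goto, an analytic subgroup which contains the closures of all its one-parameter subgroups is closed (see \cite[Chapter XVI]{Hoc}). So there is $X\in\g$ such that the closure $T$ of $\{\tau_t:=e^{t\ad X};\ t\in\R\}$ is not contained in $\Ad(G)$. A one-parameter subgroup of a locally compact group is either proper or relatively compact. It follows that $T$ is a torus and that $t\mapsto\exp(tX)P_\pi$ is proper.

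We regard $T\subset\operatorname{Aut}(\g)$ as a group of automorphisms of $G$ and form $G\rtimes T$. As $T$ fixes $X$, the elements $(\exp(-tX),\tau_t)$ are central in this group.

Let $J$ be the kernel of $\pi$ in $C^*(G)$ and let $\Pi:=\operatorname{ind}_G^{G\rtimes T}\pi$. Then $\Pi|_G=\int_T^\oplus\pi\circ\tau\,d\tau$. Every $\tau\in T$ is a limit of inner automorphisms, so it preserves each closed ideal of $C^*(G)$. Hence $\Pi|_G$ annihilates $J$, and it is non-degenerate on every closed ideal $I\not\subset J$. Since the primitive ideal space of $C^*(G)$ is second countable, there are countably many ideals $I_j\not\subset J$ such that every such $I$ contains one of them.

Now write $\Pi$ as a direct integral of irreducible representations (see \cite[\S8.5]{Di}). Almost every component, restricted to $G$, annihilates $J$ and none of the $I_j$. We choose such a component $\Pi'$. Then $\pi':=\Pi'|_G$ has kernel $J$.

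By Schur's lemma, $\Pi'(\tau_t)$ is a scalar multiple of $\pi'(\exp tX)$. An operator commuting with $\pi'(G)$ therefore commutes with $\Pi'(T)$, and so $\pi'$ is irreducible. Finally we choose $t_k\to\infty$ with $\tau_{t_k}\to1$ and put $g_k:=\exp t_kX$.
\end{proof}

\subsection{A solvable group of type I}

Let $\PP$ be the space of real polynomials of degree at most $2$ on $\R^2$, and let $M:=\PP\rtimes\R^2$, where $\R^2$ acts by translations. This group is nilpotent, and the Laplacian defines a homomorphism $(P,x)\mapsto\Delta P$ of $M$ onto $\R$. Let $B:=\C^2\rtimes\R^2$, where $t$ acts by $(e^{it_1},e^{it_2})$.

\begin{definition}
Let
\[
G_{13}:=\{(w,t;P,x)\in B\times M;\ \Delta P=t_2-\sqrt2\,t_1\}.
\]
This is a simply connected solvable Lie group of dimension $13$. It acts on $L^2((\R/2\pi\Z)^2\times\R^2)$ by
\[
\pi_{13}(w,t;P,x)f(\theta,y):=e^{i\operatorname{Re}(w_1e^{-i\theta_1}+w_2e^{-i\theta_2})+iP(y)}f(\theta-t,y-x).
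\]
\end{definition}

\begin{proposition}\label{example}
The group $G_{13}$ is of type I. The representation $\pi_{13}$ is irreducible and does not vanish at infinity modulo its projective kernel.
\end{proposition}

\begin{proof}
The elements with $t=x=0$ generate the von Neumann algebra of all multiplication operators, and all translations $(t,x)$ occur. So $\pi_{13}$ is irreducible. If an element acts by a scalar, then $P$ is constant and $t\in(2\pi\Z)^2$; as $t_2=\sqrt2t_1$, this forces $t=0$. Hence $g_s:=(0,(s,\sqrt2s);0,0)$ tends to infinity modulo the projective kernel as $s\to\infty$. But $\pi_{13}(g_{s_k})\to1$ strongly along a suitable sequence $s_k\to\infty$.

We use Mackey's theorem \cite{Ma}: a second countable semidirect product $A\rtimes L$ with $A$ abelian is of type I, if the $L$-orbits in $\widehat A$ are closed and their stabilizers are of type I. First take $A=\C^2$. The orbits are compact tori. The stabilizers are given by $t\in\Gamma_1\times\Gamma_2$, where each $\Gamma_j$ is $\R$ or $2\pi\Z$. If one of the $\Gamma_j$ is $\R$, the stabilizer is isomorphic to $\R\times M$ or to $\Z\times M$, and so it is of type I. The remaining stabilizer is $A'\rtimes\R^2$, with the abelian group
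\[
A':=\{(t,P)\in(2\pi\Z)^2\times\PP;\ \Delta P=t_2-\sqrt2\,t_1\}.
\]

The identity component of $A'$ consists of the harmonic polynomials. Let $\chi\in\widehat{A'}$, and let $e^{i\xi}$ be its restriction to this component. Then
\[
(x\cdot\chi)(t,P)=\chi(t,P)\,e^{i\xi(P(\cdot+x)-P)}.
\]
Put $c:=\xi(1)$ and $b:=(\xi(y_1),\xi(y_2))$. If $c=0$ and $b=0$, then $\chi$ is fixed. If $c\neq0$, the numbers $\xi(P(\cdot+x)-P)$ for $P=y_1,y_2$ are $cx_1,cx_2$. If $c=0$ and $b\neq0$, these numbers for $P=y_1^2-y_2^2$ and $P=2y_1y_2$ are the real and imaginary parts of $2(x_1+ix_2)(b_1+ib_2)$. In the last two cases the orbit map is injective and proper. So all orbits in $\widehat{A'}$ are closed, with abelian stabilizers. Two applications of Mackey's theorem complete the proof.
\end{proof}

\section{The completely solvable groups}\label{triang}

Suppose that $G$ is completely solvable, that is, $\g$ has a complete flag of ideals, and that $d:=\dim G/P_\pi>0$. The centre of $G$ is connected, and its dimension is at most one since $d\pi$ is injective. If it is trivial, we replace $G$ by $G\times\R$ and let $t\in\R$ act by $e^{it}$. We can thus assume that $P_\pi=\exp\R Z_0$ with $d\pi(Z_0)=i$.

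\begin{definition}
Let
\[
H:=G/\exp\z,\qquad m:=\dim\z-1,\qquad r:=\dim H,\qquad q_m:=\frac{m^2+m+2}2 .
\]
For $g$ in $G$ or in $H$, let $\no g$ be the operator norm of $g$ on $\z^*$.
\end{definition}

\begin{remark}\label{facts}
We collect the facts that we shall use.
\begin{enumerate}
\item The ideal $\z$ is its own centralizer. Otherwise the centralizer would contain an ideal in which $\z$ has codimension one, and this ideal would be abelian. Hence $m,r\geq1$, $d=m+r$, and $H$ is a group of real triangular matrices on $\z^*$.

\item The orbits of such a group are locally closed, and its stabilizers are connected (see \cite[Chapter I]{Ber}). Being ergodic, $E$ is carried by a single orbit $\OO=H\xi_0\simeq H/H_0$. This orbit spans $\z^*$ and lies in the $m$-dimensional affine space $\{\ip{\xi,Z_0}=1\}$.

\item We fix a smooth positive measure $\lambda$ on $\OO$. If $G$ is nilpotent, or if $r=1$ (in which case $H_0$ is trivial), we take $\lambda$ invariant.

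\item Drury's theorem \cite{Dr} reads as follows (see also \cite{Ba-Ob-Se}, and \cite{Hor} for $m=2$). Let $\gamma$ be a smooth curve in $\R^m$, defined on a compact interval $I$, such that $\det(\gamma',\dots,\gamma^{(m)})$ does not vanish. If $q>q_m$ and $\frac1s+\frac{m(m+1)}{2q}\leq1$, then
\[
\Big\Vert\int_Ie^{i\ip{\gamma(t),\,\cdot\,}}F(t)\,dt\Big\Vert_{L^q(\R^m)}\lesssim\no F_{L^s(I)} .
\]
We need the cases $s=\infty$, $q>q_m$ and $s=2$, $q=m(m+1)$. For $m=1$ both follow from the Hausdorff--Young inequality.
\end{enumerate}
\end{remark}

\subsection{The integral over $\z$}

Let $K\subset\OO$ be compact. For a function $F$ on $K$ put
\[
\widehat F(Y):=\int_Ke^{i\ip{\xi,Y}}F(\xi)\,d\lambda(\xi),\qquad Y\in\z .
\]
We regard $|\widehat F|$ as a function on $\z/\R Z_0$.

\begin{proposition}\label{extension}
We have $\no{\widehat F}_{m(m+1)}\lesssim\no F_{L^2(\lambda)}$, and $\no{\widehat F}_q\lesssim\no F_\infty$ for every $q>q_m$.
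\end{proposition}

\begin{proof}
Choose a polynomial curve $X(t)$ in $\g$ such that $\gamma(t):=\exp(X(t))\xi_0$ passes through a basis of $\z^*$. The $m$ coordinates of $\gamma'$ are then linearly independent analytic functions. Their Wronskian is therefore nonzero on some compact interval $I$. Let $\rho$ be the image of Lebesgue measure on $I$ under $\gamma$.

For a sufficiently large compact set $U\subset H$, the measure $\nu:=\int_Uh_*\rho\,dh$ satisfies $\lambda\lesssim\nu$ on $K$. So $F\lambda=F_1\nu$ with $\no{F_1}_{L^s(\nu)}\lesssim\no F_{L^s(\lambda)}$. Drury's estimate holds for the affine images $h\gamma$, uniformly in $h\in U$. By Minkowski's inequality,
\[
\no{\widehat F}_q\lesssim\int_U\no{F_1}_{L^s(h_*\rho)}\,dh\lesssim\no{F_1}_{L^s(\nu)}
\]
for both pairs $(s,q)$ of Remark \ref{facts}(4).
\end{proof}

\subsection{The integral over $H$}

\begin{definition}
Let $N_0$ be the group of unipotent elements of $H_0$ and let $\ell:=\dim N_0$. Put
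\[
\theta(g):=\lambda(K\cap g^{-1}K),\qquad\kappa(g):=\no g\no{g^{-1}},\qquad g\in H .
\]
\end{definition}

Choose a unit vector $Y\in\z$ with $|\Ad(g^{-1})Y|=\no g$. On $K\cap g^{-1}K$ we have $|\ip{\xi,\Ad(g^{-1})Y}|\lesssim1$. Moreover $\lambda|_K$ is dominated by a multiple of the image, under $h\mapsto h\xi_0$, of Haar measure on a compact subset of $G$. Hence Proposition \ref{sublevel} with $k=m$ gives
\begin{equation}\label{theta}
\theta(g)\lesssim\no g^{-1/m}.
\end{equation}

\begin{proposition}\label{ell}
If $r\geq2$, then $\ell\leq r-2$.
\end{proposition}

\begin{proof}
This is clear if $\dim\OO\geq2$, and $\OO$ is not a point. Let $\dim\OO=1$, and let $\h_0\subset\h$ be the Lie algebras of $H_0\subset H$. Since $\OO$ spans $\z^*$, the subalgebra $\h_0$ contains no nonzero ideal of $\h$. For a one-dimensional ideal $\R X$ we thus have $\h=\R X\oplus\h_0$. The centralizer of $X$ in $\h_0$ is an ideal of $\h$, so it is zero. But a nilpotent matrix in $\h_0$ acts nilpotently on $\R X$, and so centralizes $X$. Hence $\ell=0$.
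\end{proof}

\begin{proposition}\label{volume}
For $a>\ell$, the function $\theta\kappa^{-a}$ is integrable for right Haar measure on $H$. If $G$ is nilpotent, the same holds for $\theta(g)\no g^{-a}$.
\end{proposition}

\begin{proof}
Let $\Phi$ be $\kappa^{-a}$ or $\no\cdot^{-a}$. It changes by a bounded factor under left and right translations from a compact set. We have
\[
\int_H\theta\Phi\,d_rg=\int_K\int_{\{g;\,g\xi\in K\}}\Phi(g)\,d_rg\,d\lambda(\xi)\lesssim\int_{\{g;\,g\xi_0\in K\}}\Phi(g)\,d_rg\lesssim\int_{H_0}\Phi(h)\,d_rh .
\]
For the last step, write $g=s(\xi)h$ with $s$ a smooth local section of $H\to\OO$. In these coordinates $d_rg$ is the product of a smooth measure on $\OO$ with $d_rh$.

Next we claim that $\{x\in N_0;\ \no x\leq\Lambda\}$ has measure $O(\Lambda^\ell)$. Order the matrix entries by increasing distance from the diagonal, and choose an echelon basis $X_1,\dots,X_\ell$ of the Lie algebra $\mathfrak n_0$ of $N_0$. The entry of $\exp\sum t_jX_j$ at the pivot of $X_i$ is $t_i$ plus a polynomial in $t_1,\dots,t_{i-1}$. So Haar measure is Lebesgue measure in $\ell$ of the matrix entries, which proves the claim. This settles the nilpotent case, where $H_0=N_0$.

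In general write $h=x\exp X$, with $x\in N_0$ and $X$ in a fixed complement of $\mathfrak n_0$ in $\h_0$. Then $d_rh=dx\,dX$. Suppose that $\kappa(h)\leq\Lambda$, where $\Lambda\geq2$. As $h$ fixes $\xi_0$, both $\no h$ and $\no{h^{-1}}$ lie in $[1,\Lambda]$. The diagonal entries of $h$ are the $e^{X_{ii}}$, and they determine $X$. Hence $|X|\lesssim\log\Lambda$. The Duhamel expansion of $\exp(-X)$ about the diagonal part of $X$ stops after $m$ steps, so
\[
\no{\exp(-X)}\lesssim(1+|X|)^m\max_ie^{-X_{ii}}\lesssim(\log\Lambda)^m\no{h^{-1}} .
\]
Thus $\no x\lesssim\Lambda(\log\Lambda)^m$. The set $\{\kappa\leq\Lambda\}\subset H_0$ therefore has measure $O(\Lambda^{\ell+\varepsilon})$ for every $\varepsilon>0$.
\end{proof}

\begin{proposition}\label{upper}
The representation $\pi$ is strongly $L^p$ modulo $P_\pi$ for every $p>\max\{q_{d-1},(d-1)(d-2)\}$. If $G$ is nilpotent, this holds for every $p>q_{d-1}$.
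\end{proposition}

\begin{proof}
The vectors $\pi(f)w$, with $f\in C_c^\infty(G)$ and $\mu_w$ compactly supported in $\OO$, span a dense subspace. Let $u,v$ be two of them, and let the compact set $K\subset\OO$ carry $\mu_u$ and $\mu_v$. By \eqref{dom} we have $\mu_u,\mu_v\lesssim\lambda$. For $g\in G$, the complex measure $\ip{E(\cdot)\pi(g)u,v}$ is thus of the form $F_g\lambda$, with $F_g$ supported in $K\cap gK$. Since $c_{u,v}(\exp(Y)g)=\widehat{F_g}(Y)$, we have
\begin{equation}\label{fubini}
\int_{G/P_\pi}|c_{u,v}|^p\,d_rg=\int_H\no{\widehat{F_g}}_p^p\,d_rg .
\end{equation}

\emph{Case 1: $G$ is nilpotent or $r=1$.} Here $\lambda$ is invariant, so $\mu_{\pi(g)u}\lesssim\lambda$ uniformly in $g$. Hence $|F_g|\lesssim1$ and $\no{\widehat{F_g}}_\infty\lesssim\theta(g)$. For $p>q>q_m$, Proposition \ref{extension} gives
\[
\no{\widehat{F_g}}_p^p\lesssim\theta(g)^{p-q}.
\]
If $r=1$, then $\theta$ is bounded with compact support and $q_m=q_{d-1}$, so we are done. If $G$ is nilpotent and $r\geq2$, then \eqref{theta} and Proposition \ref{volume} show that \eqref{fubini} is finite for $p>q_m+1+m\ell$. By Proposition \ref{ell},
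\[
q_m+1+m\ell\leq q_m+m(r-1)+\frac{r(r-1)}2=q_{d-1}.
\]

\emph{Case 2: $r\geq2$.} The Cauchy--Schwarz inequality gives
\begin{align*}
\no{F_g}_{L^2(\lambda)}&\lesssim\no{E(K)\pi(g)u}\lesssim\theta(g)^{1/2},\\
\no{\widehat{F_g}}_\infty&\leq\no{E(K)\pi(g)u}\,\no{E(gK)v}\lesssim\big(\theta(g)\theta(g^{-1})\big)^{1/2}\lesssim\kappa(g)^{-1/(2m)}.
\end{align*}
Let $q:=m(m+1)\geq2$ and $p>q$. Since $\theta$ is bounded, Proposition \ref{extension} yields
\[
\no{\widehat{F_g}}_p^p\lesssim\theta(g)\,\kappa(g)^{-(p-q)/(2m)}.
\]
By Proposition \ref{volume}, the integral \eqref{fubini} is finite for $p>m(m+1)+2m\ell$. Finally, by Proposition \ref{ell},
\[
m(m+1)+2m\ell\leq m(m+2r-3)=(d-1)(d-2)-(r-1)(r-2).\qedhere
\]
\end{proof}

\subsection{The extremal groups}

\begin{definition}
For $m\geq1$ let $\PP_m$ be the space of real polynomials of degree at most $m$ on $\R$. Let $S_m$ be the semidirect product of $\PP_m$ with the $ax+b$-group, acting on $L^2(\R)$ by
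\[
\sigma_m(P,b,s)f(t):=e^{iP(t)}s^{1/2}f(s(t-b)),\qquad P\in\PP_m,\ b\in\R,\ s>0.
\]
Let $L_m\subset S_m$ be the subgroup defined by $s=1$.
\end{definition}

The group $S_m$ is completely solvable, and $L_m$ is the threadlike nilpotent group. Both act irreducibly, since they contain the Heisenberg group. In both cases the projective kernel consists of the constant polynomials. Thus $d=m+1$ for $L_m$ and $d=m+2$ for $S_m$. The right Haar measures of the quotients are $dP\,db$ and $dP\,db\,ds/s$, where $dP$ is Lebesgue measure on $\PP_m/\R$.

The first part of the following proposition comes down to the divergence of Tarry's integral, which is due to Arkhipov, Chubarikov and Karatsuba \cite{Ar-Ch-Ka}.

\begin{proposition}\label{lower}
Let $u,v\in L^2(\R)$ be nonzero.
\begin{enumerate}
\item For $m\geq2$, the function $|c_{u,v}|$ is not in $L^{q_m}$ on $L_m$ modulo the centre.
\item For $m\geq1$, it is not in $L^{m(m+1)}$ on $S_m$ modulo the centre. It is not $O(\ip g^{-\delta})$ on $S_m$ for any $\delta>1/(2m)$.
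\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume the contrary. By Fubini's theorem there is a nonzero function $F=u(\cdot-b)\bar v\in L^1(\R)$ for which $I_F(P):=|\int e^{iP}F\,dt|$ lies in $L^{q_m}(\PP_m/\R)$. Translating or modulating $F$ does not change the norm of $I_F$. By Minkowski's inequality, we may therefore convolve and multiply $F$ by test functions. So $I_\psi\in L^{q_m}$ for some $\psi\in C_c^\infty(\R)$ which equals $1$ near a compact interval $I$ of positive length.

Take $P(t)=Q(s(t-b))$, where $b\in I$ and $Q(y)=y^m+\sum_{j=1}^{m-2}a_jy^j$ with $|a_j|\le1$. Then
\[
I_\psi(P)=\frac1s\Big|\int e^{iQ(y)}\psi(b+y/s)\,dy\Big|.
\]
For large $\Lambda$, an integration by parts shows that the region $|y|>\Lambda$ contributes $O(1/\Lambda)$ to the integral, uniformly in all parameters. The improper integral $\int_\R e^{iy^m}dy$ is not zero. Hence $I_\psi(P)\gtrsim1/s$ for small $a_j$ and large $s$. The map $(s,b,a_{m-2},\dots,a_1)\mapsto P\bmod\R$ is injective and triangular, and its Jacobian has modulus $m^2s^{q_m-1}$. Thus $\int I_\psi^{q_m}dP\gtrsim\int^\infty ds/s=\infty$.

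(2) Both properties in question are preserved if we replace $u$ and $v$ by translates or by vectors $\sigma_m(f)u$ and $\sigma_m(f)v$ with $f\in C_c^\infty(S_m)$. So we may assume that $u,v$ are Schwartz functions, that $\int u\neq0$ and that $v(0)\neq0$. For $P(t)=Q(s(t-b))$ with $Q\in\PP_m$ we have
\[
c_{u,v}(P,b,s)=s^{-1/2}\int e^{iQ(y)}u(y)\,\overline{v(b+y/s)}\,dy .
\]
The modulus is $\gtrsim s^{-1/2}$ if $Q$ and $b$ are small and $s$ is large. Since $dP=s^{m(m+1)/2}dQ$, the integral of $|c_{u,v}|^{m(m+1)}$ again dominates $\int^\infty ds/s$. The last assertion follows because $\ip{(0,0,s)}$ is comparable to $s^m$ for $s\geq1$.
\end{proof}

\section{The Howe--Moore theorem for connected Lie groups}\label{main}

We return to an arbitrary connected Lie group, and we recall that $G_\pi=G/\ker\pi$.

\begin{theorem}\label{criterion}
Let $\pi$ be an irreducible unitary representation of a connected Lie group $G$. Let $\g_\pi$ be the Lie algebra of $G_\pi$ and $n:=\dim\g_\pi$. The following conditions are equivalent.
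\begin{enumerate}
\item The group $\Ad(G_\pi)$ is closed in $GL(\g_\pi)$.
\item Every irreducible representation weakly equivalent to $\pi$ is strongly $L^p$ modulo $P_\pi$ for some $p<\infty$.
\item Every irreducible representation weakly equivalent to $\pi$ vanishes at infinity modulo $P_\pi$.
\end{enumerate}
If they hold and $\g_\pi$ has no simple ideal of real rank one, then (2) is true for every $p>48n^2$.
\end{theorem}

\begin{proof}
The groups $G_\pi$ and $P_\pi$ depend only on the weak equivalence class of $\pi$, and weak equivalence is not affected by lifting representations from a quotient group. So we may assume that $(G,\pi)$ is reduced. Theorem \ref{pointwise} and Proposition \ref{closed} show that (1) implies (2), with any $p>4n/\delta$. We noted in the introduction that (2) implies (3). By Proposition \ref{nonclosed}, (3) implies (1).
\end{proof}

The implication from (1) to (3) is also contained in \cite[Theorem 9]{Ad}. If $G$ is of type I, weakly equivalent irreducible representations are equivalent, so that (2) and (3) are statements about $\pi$ alone. Proposition \ref{example} shows that they can fail even then.

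\begin{corollary}
Every irreducible unitary representation $\pi$ of an exponential solvable Lie group $G$ is strongly $L^p$ modulo $P_\pi$ for all $p>48(\dim G)^2$.
\end{corollary}

\begin{proof}
For $X\in\g_\pi$, the operator $\ad X$ has no nonzero purely imaginary eigenvalue. So $\{e^{t\ad X}\}$ is relatively compact only if it is trivial. By the theorem of Malcev and Goto, $\Ad(G_\pi)$ is closed.
\end{proof}

Since $\dim S_m=m+3$, Proposition \ref{lower}(2) shows that the exponents $48n^2$ in Theorem \ref{criterion} and $1/(12n)$ in Theorem \ref{pointwise} are optimal up to constant factors. As $q_{d-1}=(d^2-d+2)/2$, Propositions \ref{upper} and \ref{lower}, the latter applied to $L_{d-1}$ and $S_{d-2}$, give our last result.

\begin{theorem}
Let $d\geq3$ and $1\leq p<\infty$. Consider the irreducible unitary representations $\pi$ of connected Lie groups $G$ with $\dim G/P_\pi=d$.
\begin{enumerate}
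\item All such representations of nilpotent groups are strongly $L^p$ modulo $P_\pi$ if and only if
\[
p>\frac{d^2-d+2}2 .
\]
\item All such representations of completely solvable groups are strongly $L^p$ modulo $P_\pi$ if and only if
\[
p>\max\Big\{\frac{d^2-d+2}2,\ (d-1)(d-2)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{thebibliography}{Ar-Ch-Ka}

\bibitem[Ad]{Ad} S. Adams, Decay to zero of matrix coefficients at Adjoint infinity, arXiv:math/0606203.

\bibitem[Ar-Ch-Ka]{Ar-Ch-Ka} G. I. Arkhipov, V. N. Chubarikov, A. A. Karatsuba, {\em Trigonometric sums in number theory and analysis}, De Gruyter, Berlin, 2004.

\bibitem[Ba-Ob-Se]{Ba-Ob-Se} J.-G. Bak, D. M. Oberlin, A. Seeger, Restriction of Fourier transforms to curves and related oscillatory integrals, {\em Amer. J. Math.} {\bf 131} (2009), 277--311.

\bibitem[Be-Gu]{Be-Gu} B. Bekka, Y. Guivarc'h, On the spectral theory of groups of affine transformations of compact nilmanifolds, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 48} (2015), 607--645.

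\bibitem[Ber]{Ber} P. Bernat et al., {\em Repr\'esentations des groupes de Lie r\'esolubles}, Dunod, Paris, 1972.

\bibitem[Bo]{Bo} A. Borel, {\em Linear algebraic groups}, second edition, Springer, New York, 1991.

\bibitem[Ca-Ch-Wr]{Ca-Ch-Wr} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, {\em J. Amer. Math. Soc.} {\bf 12} (1999), 981--1015.

\bibitem[Co-Mo]{Co-Mo} L. Corwin, C. C. Moore, $L^p$ matrix coefficients for nilpotent Lie groups, {\em Rocky Mountain J. Math.} {\bf 26} (1996), 523--544.

\bibitem[Cow]{Cow} M. Cowling, Sur les coefficients des repr\'esentations unitaires des groupes de Lie simples, in: Lecture Notes in Math. 739, Springer, Berlin, 1979, 132--178.

\bibitem[Di]{Di} J. Dixmier, {\em C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem[Dr]{Dr} S. W. Drury, Restrictions of Fourier transforms to curves, {\em Ann. Inst. Fourier} {\bf 35} (1985), 117--123.

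\bibitem[Fo]{Fo} G. B. Folland, {\em A course in abstract harmonic analysis}, CRC Press, Boca Raton, 1995.

\bibitem[Go]{Go} D. Gorenstein, {\em Finite groups}, Harper and Row, New York, 1968.

\bibitem[Hoc]{Hoc} G. Hochschild, {\em The structure of Lie groups}, Holden-Day, San Francisco, 1965.

\bibitem[H\"or]{Hor} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, {\em Ark. Mat.} {\bf 11} (1973), 1--11.

\bibitem[Ho-Mo]{Ho-Mo} R. Howe, C. C. Moore, Asymptotic properties of unitary representations, {\em J. Funct. Anal.} {\bf 32} (1979), 72--96.

\bibitem[Ho-Ta]{Ho-Ta} R. Howe, E. C. Tan, {\em Non-abelian harmonic analysis}, Springer, New York, 1992.

\bibitem[Kn]{Kn} A. W. Knapp, {\em Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[Ma]{Ma} G. W. Mackey, Unitary representations of group extensions I, {\em Acta Math.} {\bf 99} (1958), 265--311.

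\bibitem[Oh]{Oh} H. Oh, Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants, {\em Duke Math. J.} {\bf 113} (2002), 133--192.

\bibitem[Wa]{Wa} S. P. Wang, On the Mautner phenomenon and groups with property (T), {\em Amer. J. Math.} {\bf 104} (1982), 1191--1210.

\bibitem[Yo-Co]{Yo-Co} Y. Yomdin, G. Comte, {\em Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, Berlin, 2004.

\end{thebibliography}
\end{document}
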